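\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{{\rm Im}}
\newcommand{\HCn}{{\rm H}_\C^n}
\newcommand{\cHCn}{\overline{{\rm H}_\C^n}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\SU}{{\rm SU}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Real reflections and commutators in complex hyperbolic space of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $n$, when elements of $\PU(n,1)$ factor into real reflections with one factor in common. For an irreducible pair the criterion consists of at most $n(n-1)/2$ reality conditions attached to a fixed point of the commutator. This number is optimal, and the case $n=2$ is a theorem of Paupert and Will. A second criterion applies to arbitrary families of isometries. We also show that a list of reality conditions which is the same for all irreducible pairs needs at least $(n-1)^2$ members, and that $(n+1)^2$ suffice.
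\end{abstract}

\section{Introduction}

Two orientation-preserving isometries of the hyperbolic plane can always be written as $\sigma\sigma_1$ and $\sigma\sigma_2$, where the three factors are reflections or half-turns. The group that they generate is then governed by the position of three lines or points. Basmajian and Maskit \cite{BM} showed that such factorizations become exceptional in real hyperbolic spaces of higher dimension.

In complex hyperbolic space $\HCn$ a natural class of involutions is formed by the \emph{real reflections}, which are the conjugates of complex conjugation in the unit ball of $\C^n$. A family $(A_j)$ in $\PU(n,1)$ is called \emph{$\R$-decomposable} if there are real reflections $\sigma,\sigma_j$ with $A_j=\sigma\sigma_j$ for all $j$. A single isometry always has this property (see \cite{FZ} for $n=2$, and the references in \cite{PW}). This paper answers the following question.

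\medskip
\textit{Which pairs, and more generally which families, in $\PU(n,1)$ are $\R$-decomposable?}
\medskip

For $n=2$, Will \cite{W} treated loxodromic pairs by means of traces. Paupert and Will \cite[Theorem 4.1]{PW} then proved that two elements $A,B$ of $\PU(2,1)$ with no common fixed point in the closed ball form an $\R$-decomposable pair exactly when $[A,B]=ABA^{-1}B^{-1}$ fixes a point of the closed ball with a positive eigenvalue. They dealt with common fixed points case by case. Their proof rests on the fact that an antiholomorphic isometry of ${\rm H}_\C^2$ which swaps two points is a reflection, and they observed that this fails for $n\geqslant3$. Gongopadhyay and Kalane \cite{GK} record that no analogous classification is known for $n\geqslant 3$.

A dimension count indicates what to look for. Call a family \emph{irreducible} if it preserves no proper nonzero subspace of $\C^{n,1}$. The irreducible $\R$-decomposable pairs have codimension $n(n-1)/2$ (Proposition \ref{codim}), so the condition on the eigenvalue should be accompanied by $n(n-1)/2-1$ others. We construct such conditions.

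Our statement uses three notions. A \emph{central} fixed point of $[A,B]$ is any fixed point in $\cHCn$, unless $[A,B]$ fixes more than one point of $\HCn$, in which case one of these is singled out (Definition \ref{central}). The \emph{test products} are Hermitian products of explicit vectors obtained from this point (Section \ref{extension}). Finally, a family of matrices is \emph{symmetrizable} if it is simultaneously similar to a family of complex symmetric matrices. The main result (Theorem \ref{main}) reads as follows.

\begin{thm*}
Let $n\geqslant2$ and let $A,B\in\PU(n,1)$ have no common fixed point in $\cHCn$. Let $p$ be a central fixed point of $[A,B]$, and let $V_0\subset\C^{n,1}$ be the span of its orbit, of dimension $\ell+1$. Then $(A,B)$ is $\R$-decomposable if and only if:
\begin{enumerate}
\item the eigenvalue of $[A,B]$ at $p$ is real and positive;
\item the test products are real (there are none if $\ell\leqslant2$, and at most $\ell(\ell-1)/2-1$ otherwise);
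\item the restrictions of $A$ and $B$ to $V_0^\perp$ are symmetrizable (this is automatic if $\dim V_0^\perp\leqslant2$).
\end{enumerate}
\end{thm*}

When $n=2$, only the first condition remains and we recover the theorem of \cite{PW}. For irreducible pairs the third condition is empty, and the number of conditions is at most the codimension.

The proof starts from the cycle of four points which Paupert and Will attach to a fixed point of the commutator. A positive eigenvalue gives a real structure on the span of this cycle. We replace $A$ and $B$ by their Cayley transforms, which are self-adjoint, and extend the real structure one vector at a time. The test products are the obstructions met along the way. Two further results complete the picture.

\begin{itemize}
\item There is a criterion with no hypothesis at all (Theorem \ref{general}). \textit{A family in $\PU(n,1)$ is $\R$-decomposable if and only if it is symmetrizable and the commutator of any two of its members has a fixed point in $\cHCn$ with positive eigenvalue.} This covers common fixed points and any number of generators.

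\item The test products are chosen according to which vectors are linearly independent, so the list varies with the pair. One would prefer a fixed list of $n(n-1)/2$ conditions such as $\Im\,\Tr[A^j,B^k]=0$. We prove that none exists for $n\geqslant3$. \textit{The least number $m(n)$ of reality conditions which detect $\R$-decomposability among all irreducible pairs satisfies}
$$(n-1)^2\leqslant m(n)\leqslant(n+1)^2$$
(Definition \ref{odd} and Theorem \ref{fixedlist}). Thus a fixed list is asymptotically twice as long as the codimension. We do not determine $m(n)$ exactly.
\end{itemize}

Related questions have been studied for positive definite forms. Falbel and Wentworth \cite{FW} and Schaffhauser \cite{S} investigated decomposable representations in compact groups, and the involution of Section \ref{number} is the analogue of Schaffhauser's. Garcia and Tener \cite{GT} described the matrices that are unitarily equivalent to their transposes. In particle physics one asks when two Hermitian matrices are simultaneously real. A single condition suffices in size three \cite{J}, while longer lists are used in size four \cite{AA}. The length of the words needed in such trace tests is studied in \cite{Im}; our concern is the number of conditions. Our lower bound uses the classical obstruction to immersions (see \cite{HH}). Obstructions of this kind were applied to count quantum measurements in \cite{HMW}.

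Section 2 contains preliminaries, and Section 3 constructs the test products. The two criteria are proved in Section 4. Section 5 is devoted to the number of conditions.

\section{Geometric preliminaries}

\subsection{Complex hyperbolic space and real reflections}

We refer to \cite{G} for background. Let $V=\C^{n,1}$ carry the Hermitian form $\la x,y\ra=\overline y^{\,T}H_0x$, where $H_0={\rm diag}(1,\dots,1,-1)$. The space $\HCn$ consists of the negative lines of $V$, its boundary consists of the null lines, and the distance is given by
$$\cosh^2\tfrac12 d(x,y)=\frac{|\la x,y\ra|^2}{\la x,x\ra\la y,y\ra}.$$
A subspace containing a negative vector is nondegenerate, and its orthogonal complement is positive definite. Lifts of two distinct points of $\cHCn$ are never orthogonal, and their span contains a negative vector.

We use the same letter for an element of $\PU(n,1)$ and for a lift to ${\rm U}(n,1)$. A commutator does not depend on the lifts. If it fixes two distinct points of $\cHCn$, their eigenvalues satisfy $\lambda\overline{\lambda'}=1$. Hence either all its fixed points in $\cHCn$ have positive eigenvalue, or none has.

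An antilinear map $S$ is \emph{antiunitary} if $\la Sx,Sy\ra=\la y,x\ra$. Antiholomorphic isometries are induced by antiunitary maps, which are unique up to unit scalars. Real reflections are induced by antiunitary involutions. We write $\sigma_0$ for complex conjugation of the coordinates, and we say that $S$ \emph{reverses} $A$ if $SA=A^{-1}S$.

\begin{lem}\label{reverse}
An antiunitary map of $\C^{n,1}$ whose square is a scalar is an involution. A family in $\PU(n,1)$ is $\R$-decomposable if and only if one antiunitary involution reverses all its members.
\end{lem}
\begin{proof}
If $S^2=c$, then $|c|=1$, and $c$ is real because it commutes with $S$. Suppose that $c=-1$ and let $v$ be negative. Then $\la Sv,v\ra=\la Sv,S^2v\ra=-\la Sv,v\ra$, so $v$ and $Sv$ are orthogonal negative vectors. This is impossible. Consequently, for an antiunitary involution $\sigma$, the map $\sigma A$ induces a real reflection if and only if $(\sigma A)^2=1$, that is, $\sigma A=A^{-1}\sigma$.
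\end{proof}

Choose a lift of $A$ for which $1$ is not an eigenvalue. Its \emph{Cayley transform} is the self-adjoint operator
$$X=i(1+A)(1-A)^{-1},\qquad\mbox{so that}\qquad A=(X-i)(X+i)^{-1}.$$
These formulas show that $A$ and $X$ have the same invariant subspaces, and that an antiunitary involution reverses $A$ if and only if it commutes with $X$.

\subsection{Symmetrizable families}

\begin{dfn}
A family of linear maps $A_j$ of a complex vector space is \emph{symmetrizable} if there is a nondegenerate symmetric bilinear form $\beta$ such that $\beta(A_jx,y)=\beta(x,A_jy)$ for all $j$, $x$ and $y$.
\end{dfn}

In a $\beta$-orthonormal basis the $A_j$ are symmetric matrices. In an arbitrary basis, the definition asks that the linear system $Q=Q^T$, $QA_j=A_j^TQ$ have an invertible solution. It is insensitive to multiplying the $A_j$ by scalars. The next lemma adapts the usual polar decomposition argument to an indefinite form.

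\begin{lem}\label{polar}
Let $(A_j)$ be unitary maps of a nondegenerate Hermitian space $V'$.
\begin{enumerate}
\item If an antiunitary involution reverses every $A_j$, the family is symmetrizable.
\item Suppose that the family is symmetrizable. Then there are an antilinear map $J$ reversing every $A_j$ and an orthogonal splitting $V'=E\oplus F$, invariant under $J$ and the $A_j$, with the following properties. On $F$ the map $J$ is an antiunitary involution. On $E$ it satisfies $J^2=-1$ and $\la Jx,Jy\ra=-\la y,x\ra$.
\end{enumerate}
In particular $E$ has signature $(s,s)$ for some $s$, and $E=0$ if $V'$ is definite.
\end{lem}
\begin{proof}
The formula $\beta(x,y)=\la x,Sy\ra$ matches nondegenerate bilinear forms with invertible antilinear maps. The map $A_j$ is symmetric for $\beta$ exactly when $S$ reverses $A_j$. If $S$ is an antiunitary involution then $\beta$ is symmetric, which proves the first part.

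Now let $\beta$ be symmetric, with $S$ reversing every $A_j$. The linear map $T=S^2$ commutes with $S$ and with the $A_j$, so its spectrum is stable under conjugation. It is self-adjoint, since $\la x,Ty\ra=\la Sy,Sx\ra=\la Tx,y\ra$. Let $E$ be the sum of its generalized eigenspaces for negative real eigenvalues, and let $F$ be the sum of the others. These subspaces are orthogonal and invariant under $S$ and the $A_j$.

Using the principal square root, consider the function equal to $(-z)^{-1/2}$ near the negative eigenvalues and to $z^{-1/2}$ near the others. It commutes with conjugation. Hermite interpolation therefore gives a real polynomial $h$ such that $Th(T)^2$ equals $-1$ on $E$ and $1$ on $F$. Put $J=Sh(T)$. Then $J$ reverses the $A_j$ and $J^2=Th(T)^2$. Since $h(T)$ is self-adjoint and commutes with $S$, we have $\la x,Jy\ra=\la y,Jx\ra$. Hence $\la Jx,Jy\ra=\la y,J^2x\ra$.
\end{proof}

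\section{Configurations of points and Hermitian products}

In Sections \ref{sec-central} and \ref{sec-cycle}, the isometries $A,B\in\PU(n,1)$ have no common fixed point in $\cHCn$, and $K=[A,B]$.

\subsection{Central fixed points}\label{sec-central}

For $x\in\HCn$ put
$$\psi(x)=\cosh^2\tfrac12d(x,Ax)+\cosh^2\tfrac12d(x,Bx).$$
This function is real analytic. It is convex, because displacement functions in nonpositive curvature are convex. It is also proper: if $\psi$ stayed bounded along a sequence converging to a boundary point, both $A$ and $B$ would fix that point.

Suppose that $K$ has fixed points in $\HCn$. They form a complete totally geodesic subspace, on which $\psi$ attains a minimum. If it did so at two points, it would be constant on the segment between them, hence on the whole geodesic by analyticity. This would contradict properness, so the minimum is attained only once.

\begin{dfn}\label{central}
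If $K$ has fixed points in $\HCn$, its \emph{central fixed point} is the one at which $\psi$ is smallest. Otherwise $K$ has one or two fixed points on the boundary, and each is called central.
\end{dfn}

\begin{lem}\label{phi}
Let $\sigma$ be an antiunitary involution reversing $A$ and $B$, and let $\phi=AB\sigma$. Then $\phi^2=K$, and $\phi$ fixes every central fixed point of $K$.
\end{lem}
\begin{proof}
The identity $\phi^2=K$ is immediate, so $\phi$ commutes with $K$. If $K$ is parabolic, $\phi$ fixes its unique fixed point. If $K$ is loxodromic, $\phi$ fixes both the attracting and the repelling point.

In the remaining case $\phi$ preserves the fixed set of $K$ in $\HCn$. We have $\phi^{-1}A\phi=A^{-1}K$ and $\phi^{-1}B\phi=K^{-1}B^{-1}$. If $Kx=x$, it follows that $d(\phi x,A\phi x)=d(x,Ax)$ and $d(\phi x,B\phi x)=d(x,Bx)$. Thus $\psi(\phi x)=\psi(x)$, and $\phi$ fixes the minimum.
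\end{proof}

\subsection{The real structure on the 4-cycle}\label{sec-cycle}

Fix lifts of $A$ and $B$ without the eigenvalue $1$, and let $X_1$ and $X_2$ be their Cayley transforms. Let $P$ be a lift of a fixed point $p\in\cHCn$ of $K$, with $KP=\lambda P$. \emph{In this subsection we assume that $\lambda>0$}, and we write $\mu=\sqrt\lambda$. We lift the 4-cycle of \cite{PW} as follows:
$$R_1=P,\qquad R_2=B^{-1}P,\qquad R_3=\mu^{-1}A^{-1}B^{-1}P,\qquad R_4=BR_3.$$
These vectors satisfy
\begin{equation}\label{cycle}
AR_3=\mu^{-1}R_2,\qquad AR_4=\mu R_1,\qquad BR_2=R_1,\qquad BR_3=R_4.
\end{equation}
For $z,w\in\C$ put $R(z,w)=zR_1+wR_2+\overline zR_3+\overline wR_4$. Define real subspaces
$$W_0=\{R(z,w)\},\qquad D_1=\{R(-\mu\overline w,w)\},\qquad D_2=\{R(z,-z)\}.$$

\begin{lem}\label{start}
\begin{enumerate}
\item The Hermitian form is real on $W_0$. The complex span of $W_0$ contains a negative vector, and $W_0\cap iW_0=0$.
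\item We have $X_1D_1\subset W_0$ and $X_2D_2\subset W_0$.
\item The triple of real dimensions of $W_0,D_1,D_2$ is one of $(4,2,2)$, $(3,2,2)$, $(2,2,2)$, $(2,1,2)$ and $(2,2,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
The $R_j$ have the same norm: they are null if $p$ is on the boundary, and $\lambda=1$ otherwise. By \eqref{cycle}, $\la R_3,R_4\ra=\la R_2,R_1\ra$ and $\la R_4,R_1\ra=\la R_3,R_2\ra$. Therefore
\begin{equation}\label{gram}
\la R_{j+2},R_{k+2}\ra=\la R_k,R_j\ra
\end{equation}
for all indices modulo $4$, which shows that the form is real on $W_0$. The four points do not all coincide, since $p$ is not fixed by both $A$ and $B$. Their span $U$, which is the complex span of $W_0$, thus contains a negative vector and is nondegenerate. If $v$ and $iv$ lie in $W_0$, then $v$ is orthogonal to $U$, so $v=0$. This proves (1).

For $v=\overline wR_4-\mu wR_3$ and $v'=\overline zR_3-zR_2$, the relations \eqref{cycle} give
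\begin{align*}
(1-A)v&=R(-\mu\overline w,w),& i(1+A)v&=R(i\mu\overline w,-iw),\\
(1-B)v'&=R(z,-z),& i(1+B)v'&=R(-iz,-iz).
\end{align*}
This proves (2). It also shows that the complex spans of $D_1$ and $D_2$ are the images of ${\rm span}(R_3,R_4)$ and ${\rm span}(R_2,R_3)$ under $1-A$ and $1-B$ respectively. By (1), the real dimensions of $W_0,D_1,D_2$ equal the complex dimensions of their spans. If $\dim D_1=1$, then $R_3,R_4$ are proportional, and so are $R_1,R_2$. In that case $\dim W_0=\dim D_2=2$. The case $\dim D_2=1$ is symmetric, and (3) follows.
\end{proof}

\subsection{Extending a real structure}\label{extension}

Let $X_1,\dots,X_k$ be self-adjoint operators on $V$. A \emph{stage} is a collection $(W;D_1,\dots,D_k)$ of real subspaces such that
$$W\cap iW=0,\qquad D_j\subset W,\qquad X_jD_j\subset W.$$
Start from a stage with $W=W_0$, and let $V_0$ be the smallest complex subspace that contains $W_0$ and is stable under all the $X_j$. We enlarge $W$ as in the Krylov construction of a basis, and record some Hermitian products.

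\begin{itemize}
\item[(a)] Suppose that $W\oplus iW\neq V_0$. Choose $j$ and $v\in W$ with $X_jv\notin W\oplus iW$; in particular $v\notin D_j$. Complete a basis of $D_j\oplus\R v$ to a basis of $W$ by vectors $w_1,\dots,w_s$, and record the numbers $\la X_jv,w_a\ra$. Replace $W$ by $W\oplus\R X_jv$ and $D_j$ by $D_j\oplus\R v$. This is a new stage. Repeat as long as possible.
\item[(b)] Now $W\oplus iW=V_0$. For each $j$, complete a basis of $D_j$ to a basis of $W$ by vectors $w_1,\dots,w_s$, and record the numbers $\la X_jw_a,w_b\ra$ with $a<b$.
\end{itemize}

The recorded numbers are the \emph{test products}. The choices are arbitrary, and all our statements hold for each way of making them. Observe that the choices involve only linear independence.

\begin{prop}\label{test}
Let $N=\dim_\C V_0$, and let $d$ and $d_j$ be the dimensions of $W$ and $D_j$ at the initial stage.
\begin{enumerate}
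\item The number of test products is
\begin{equation}\label{count}
\sum_{j=1}^k\binom{N-d_j}{2}-\binom{N-d+1}{2}.
\end{equation}
\item Assume that $V_0$ is nondegenerate and that the form is real on $W_0$. Then the test products are all real if and only if $V_0$ has an antiunitary involution which fixes $W_0$ pointwise and commutes with every $X_j$.
\end{enumerate}
\end{prop}
\begin{proof}
Evaluate \eqref{count} at each stage. A step of type (a) raises $d$ and one $d_j$ by $1$. It therefore lowers \eqref{count} by $(N-d_j-1)-(N-d)=d-d_j-1$, which is the number of products that it records. When $d=N$, the expression counts the products in (b). This proves (1).

An involution as in (2) fixes every successive $W$ pointwise, and also every $X_jW$. Products of fixed vectors are real, so the test products are real.

Conversely, assume that they are real. We show by induction that the form is real on each $W$. In a step of type (a), the product $\la X_jv,w\ra$ is real for $w=w_a$ by assumption. It is real for $w=v$ because $X_j$ is self-adjoint. For $w\in D_j$ it equals $\la v,X_jw\ra$, which is real by induction. Hence the form is real on $W\oplus\R X_jv$.

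At the last stage, $\Im\la X_jw,w'\ra$ is an alternating form on $W$. Its kernel contains $D_j$, and by (b) it vanishes on a complement of $D_j$. It is therefore zero. For $w\in W$ write $X_jw=u+iu'$ with $u,u'\in W$. Then $u'$ is orthogonal to $W$, so $u'=0$. Thus $X_jW\subset W$, and $u+iu'\mapsto u-iu'$ is the required involution.
\end{proof}

\begin{dfn}
Let $A$, $B$ and $p$ be as in Section \ref{sec-cycle}. The test products of $(A,B,p)$ are those obtained from the Cayley transforms $X_1,X_2$ and the stage $(W_0;D_1,D_2)$ of Lemma \ref{start}.
\end{dfn}

\section{Commutators and decomposable pairs}

\subsection{Main results}

\begin{thm}\label{main}
Let $n\geqslant2$ and let $A,B\in\PU(n,1)$ have no common fixed point in $\cHCn$. Let $p$ be a central fixed point of $[A,B]$, with eigenvalue $\lambda$. Let $V_0$ be the span of the orbit of $p$ under $\la A,B\ra$, and put $\ell=\dim V_0-1$. Then $(A,B)$ is $\R$-decomposable if and only if:
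\begin{enumerate}
\item $\lambda$ is real and positive;
\item the test products of $(A,B,p)$ are real;
\item the restrictions of $A$ and $B$ to $V_0^\perp$ are symmetrizable.
\end{enumerate}
There are no test products if $\ell\leqslant2$, and at most $\binom\ell2-1$ otherwise. Condition (3) always holds if $\ell\geqslant n-2$.
\end{thm}
\begin{proof}
When $\lambda>0$, the space $V_0$ is the one of Section \ref{extension}. It contains a negative vector by Lemma \ref{start}, so $V=V_0\oplus V_0^\perp$ with $V_0^\perp$ positive definite.

Suppose that an antiunitary involution $\sigma$ reverses $A$ and $B$. By Lemma \ref{phi}, $AB\sigma P=cP$ for some $c$, and so $\lambda=|c|^2>0$. Since $A^{-1}B^{-1}P=\lambda B^{-1}A^{-1}P$, we get
$$\sigma R_1=cB^{-1}A^{-1}P=(c/\mu)R_3,\qquad |c/\mu|=1.$$
After multiplying $\sigma$ by a unit scalar we may assume that
\begin{equation}\label{swap}
\sigma R_1=R_3,\qquad\mbox{and then}\qquad \sigma R_2=B\sigma R_1=R_4.
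\end{equation}
Hence $\sigma$ fixes $W_0$ pointwise. It commutes with $X_1$ and $X_2$, so it preserves $V_0$ and $V_0^\perp$. Proposition \ref{test} gives (2), and Lemma \ref{polar} gives (3).

Conversely, assume the three conditions. Lemma \ref{start} and Proposition \ref{test} provide an antiunitary involution of $V_0$ reversing $A$ and $B$. Lemma \ref{polar} provides one on the definite space $V_0^\perp$. By Lemma \ref{reverse}, their direct sum shows that $(A,B)$ is $\R$-decomposable.

To count the test products, apply \eqref{count} with $N=\ell+1$. If $\ell=1$ then $d=2$ and the result is $0$. For $\ell\geqslant2$ the triples of Lemma \ref{start} give
$$\begin{array}{c|c|c|c}
(d,d_1,d_2)&(4,2,2)&(3,2,2),\ (2,1,2),\ (2,2,1)&(2,2,2)\\[2pt]\hline
\rule{0pt}{13pt}\mbox{value}&\binom\ell2-1&\binom{\ell-1}2&2\binom{\ell-1}2-\binom\ell2
\end{array}$$
and each value is at most $\binom\ell2-1$.

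Finally, suppose that $\dim V_0^\perp\leqslant2$. Diagonalize $X_1$ on this space in an orthonormal basis, and multiply a basis vector by a unit scalar to make the matrix of $X_2$ real. Conjugation in this basis reverses $A$ and $B$, so (3) holds.
\end{proof}

In dimension $3$, the conditions for a pair in general position can be read directly from the 4-cycle.

\begin{cor}
Let $A,B\in\PU(3,1)$ have no common fixed point in $\overline{{\rm H}^3_\C}$. Let $P_1$ be a lift of a central fixed point of $[A,B]$, with eigenvalue $\lambda$. Suppose that $P_1$, $P_2=B^{-1}P_1$, $P_3=A^{-1}P_2$ and $P_4=BP_3$ are linearly independent. Then $(A,B)$ is $\R$-decomposable if and only if
$$\lambda>0,\qquad\la AP_1,P_4\ra=\la AP_2,P_3\ra,\qquad\lambda\la BP_1,P_2\ra=\la BP_4,P_3\ra.$$
\end{cor}
\begin{proof}
We may assume that $\lambda>0$. By \eqref{gram}, the formula $\sigma R_j=R_{j+2}$ defines an antiunitary involution of $\C^{3,1}$. By \eqref{swap}, it is the only candidate up to a scalar. It reverses $A$ if and only if the alternating form
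$$\omega_A(x,y)=\la Ax,\sigma y\ra-\la Ay,\sigma x\ra=\la x,(A^{-1}\sigma-\sigma A)y\ra$$
is zero, and likewise for $B$. By \eqref{cycle}, the kernel of $\omega_A$ contains $R_3,R_4$ and the kernel of $\omega_B$ contains $R_2,R_3$. The remaining equations are $\omega_A(R_1,R_2)=0$ and $\omega_B(R_1,R_4)=0$, which are the stated ones.
\end{proof}

\subsection{Arbitrary families}

The following criterion makes no assumption on fixed points or invariant subspaces.

\begin{thm}\label{general}
Let $n\geqslant1$. A family $(A_j)$ in $\PU(n,1)$ is $\R$-decomposable if and only if:
\begin{enumerate}
\item every $[A_j,A_k]$ has a fixed point in $\cHCn$ with real and positive eigenvalue;
\item the family is symmetrizable.
\end{enumerate}
If the family preserves no complex line of $\HCn$, then (2) implies (1).
\end{thm}
\begin{proof}
Let $\sigma$ be an antiunitary involution reversing all the $A_j$. Lemma \ref{polar} gives (2). By Brouwer's theorem, $A_jA_k\sigma$ fixes a point of $\cHCn$. If it multiplies a lift of this point by $c$, its square $[A_j,A_k]$ multiplies the lift by $|c|^2$. This gives (1).

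Assume (2), and let $E$, $F$ and $J$ be as in Lemma \ref{polar}. If $E=0$ we are done. Otherwise $E$ has signature $(1,1)$, so it defines an invariant complex line, and $F$ is positive definite. We now assume (1) and show that the $A_j$ commute on $E$.

Let $K=[A_j,A_k]$ have a nonpositive eigenvector with eigenvalue $\lambda>0$. Its component $v$ in $E$ is nonzero, and $Kv=\lambda v$. On $E$, the antilinear map $\phi=A_jA_kJ$ satisfies $\phi^2=-K$. Hence $\phi v$ is also an eigenvector of $K$ for $\lambda$. It is not proportional to $v$, because $\phi v=cv$ would give $|c|^2=-\lambda$. So $K$ is the scalar $\lambda$ on $E$. Its determinant there is $1$, whence $\lambda=1$, as claimed.

Commuting $2\times2$ matrices are all polynomials in one of them, which we call $A$. Every holomorphic isometry of the disk is a product of two reflections, so some antiunitary involution $\tau$ of $E$ reverses $A$. If $A_j=h(A)$ on $E$, then $\tau A_j\tau=\overline h(A^{-1})$. This is the adjoint of $A_j$, that is, $A_j^{-1}$. The antiunitary involution equal to $\tau$ on $E$ and to $J$ on $F$ therefore reverses the whole family.
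\end{proof}

\begin{rmk}
Condition (1) cannot be omitted. For two $2\times2$ matrices, the system defining symmetrizability imposes two linear equations on a three-dimensional space. It has a nonzero solution, whose kernel is an invariant subspace. So every irreducible pair in ${\rm U}(1,1)$ is symmetrizable. This includes the generators of Fuchsian punctured torus groups, whose commutator has negative eigenvalues.
\end{rmk}

\subsection{Test products for more than two generators}

\begin{prop}\label{tuples}
Let $n,k\geqslant2$, and let $(A_1,\dots,A_k)$ be an irreducible family in $\PU(n,1)$ such that $A_1$ and $A_2$ have no common fixed point in $\cHCn$. The family is $\R$-decomposable if and only if $[A_1,A_2]$ has positive eigenvalue at a central fixed point and the test products of the stage $(W_0;D_1,D_2,0,\dots,0)$ are real. There are at most $(k-1)\binom{n+1}2-n-1$ of these.
\end{prop}
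\begin{proof}
Repeat the proof of Theorem \ref{main} with the Cayley transforms of all $k$ generators. Here $V_0=V$. Each generator after the second adds $\binom{n+1}2$ to \eqref{count}, so the total is at most $\binom n2-1+(k-2)\binom{n+1}2$.
\end{proof}

\section{The number of conditions}\label{number}

Throughout this section $n\geqslant2$. We use the basic facts on the dimension of semialgebraic sets \cite{BCR}.

\subsection{Codimension}

\begin{prop}\label{codim}
For $k\geqslant2$, the irreducible $\R$-decomposable $k$-tuples form a semialgebraic subset of $\PU(n,1)^k$ of codimension $(k-1)\binom{n+1}2-n$. For pairs the codimension is $n(n-1)/2$.
\end{prop}
\begin{proof}
The real reflections form the manifold $\PU(n,1)/{\rm PO}(n,1)$, of dimension $n(n+3)/2$. Consider the map $(\sigma,\sigma_1,\dots,\sigma_k)\mapsto(\sigma\sigma_1,\dots,\sigma\sigma_k)$. The preimage of the irreducible tuples is open, and it is nonempty by Lemma \ref{family} below. The map is injective on this preimage, since the product of two antiunitary involutions reversing an irreducible tuple is a scalar by Schur's lemma. The codimension is therefore $kn(n+2)-(k+1)n(n+3)/2$, which is the stated number.
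\end{proof}

Thus the irreducible $\R$-decomposable tuples cannot be defined, even locally, by fewer real equations with independent differentials than Theorem \ref{main} and Proposition \ref{tuples} allow.

\subsection{Traces and fixed lists of conditions}

Any finite system of real equations can be merged into one by summing squares. To count conditions globally, we use the feature shared by all conditions of the form ``this quantity is real'': the imaginary part changes sign under a symmetry. Let $\mathcal I_n$ be the set of irreducible pairs in $\SU(n,1)$, and put
$$\iota(A,B)=(\overline A^{\,-1},\overline B^{\,-1}).$$
If $\sigma$ reverses $A$ and $B$, then $\sigma\sigma_0$ conjugates $\iota(A,B)$ to $(A,B)$.

\begin{dfn}\label{odd}
An \emph{odd invariant} is a continuous function $f:\mathcal I_n\to\R$ which is invariant under simultaneous conjugation and satisfies $f\circ\iota=-f$. We denote by $m(n)$ the least number of odd invariants whose common zeros are exactly the $\R$-decomposable pairs in $\mathcal I_n$.
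\end{dfn}

For a word $w$ in two letters and their inverses, let $w^{\rm rev}$ be $w$ read backwards. Since $\Tr\,U^{-1}=\overline{\Tr\,U}$ for $U\in{\rm U}(n,1)$, we have
\begin{equation}\label{rev}
\Tr\,w(\iota(A,B))=\Tr\,w^{\rm rev}(A,B).
\end{equation}
So the real and imaginary parts of $\Tr\,w-\Tr\,w^{\rm rev}$ are odd invariants, and in particular so are the functions $\Im\,\Tr[A^j,B^k]$. The next lemma is a standard application of Schur's lemma.

\begin{lem}\label{trace}
A pair in $\mathcal I_n$ is $\R$-decomposable if and only if $\Tr\,w=\Tr\,w^{\rm rev}$ for every word $w$.
\end{lem}
\begin{proof}
Necessity follows from \eqref{rev}. Conversely, irreducible representations with the same character are isomorphic, so some linear map $C$ conjugates $\iota(A,B)$ to $(A,B)$. Then $S=C\sigma_0$ reverses $A$ and $B$. The Hermitian form $(x,y)\mapsto\la Sy,Sx\ra$ is invariant under $A$ and $B$, so it is a real multiple of $\la x,y\ra$. The multiple is positive, because both forms have signature $(n,1)$ and $n\geqslant2$. After rescaling, $S$ is antiunitary. Its square commutes with $A$ and $B$, so it is a scalar, and Lemma \ref{reverse} applies.
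\end{proof}

Lawton \cite{L} proved that the invariants of a pair in ${\rm SL}(3,\C)$ are generated by the traces of $A^{\pm1}$, $B^{\pm1}$, $(AB)^{\pm1}$, $(AB^{-1})^{\pm1}$ and $[A,B]$. Together with Lemma \ref{trace}, this shows that $\Im\,\Tr[A,B]$ suffices when $n=2$, so that $m(2)=1$. This is the only dimension in which $m(n)$ equals the codimension.

\begin{thm}\label{fixedlist}
For every $n\geqslant2$ we have $(n-1)^2\leqslant m(n)\leqslant(n+1)^2$. The upper bound is achieved by real linear combinations of the real and imaginary parts of the functions $\Tr\,w-\Tr\,w^{\rm rev}$.
\end{thm}

\begin{proof}[Proof of the upper bound]
These real and imaginary parts are polynomials in the real coordinates of $A$ and $B$. By Lemma \ref{trace} and Hilbert's basis theorem, finitely many of them, say $f_1,\dots,f_s$, already detect $\R$-decomposability. Let $Z\subset\R^s\setminus\{0\}$ be the image under $(f_1,\dots,f_s)$ of the pairs in $\mathcal I_n$ that are not $\R$-decomposable. This map is constant on conjugacy classes, which have dimension $n^2+2n$. Hence $\dim Z\leqslant n^2+2n$.

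The linear maps $\R^s\to\R^m$ that vanish at some point of $Z$ form a set of dimension at most $n^2+2n+m(s-1)$. For $m=(n+1)^2$ this is less than $ms$. Some linear map therefore vanishes nowhere on $Z$, and its components give the required combinations.
\end{proof}

\subsection{A family of pairs parametrized by a tangent bundle}

Put $N=n+1$, $g=n(n-1)/2$ and $r=n-1$. Consider the product of spheres
$$\Sigma=S^0\times S^1\times\dots\times S^{N-2},$$
which has dimension $g$. A point of $\Sigma$ is a list of unit vectors $u_k=(u_{jk})_{j<k}\in\R^{k-1}$, for $2\leqslant k\leqslant N$. A tangent vector at $u$ is a list of vectors $v_k=(v_{jk})_{j<k}$ with $v_k\perp u_k$.

For $|v|\leqslant1$, let $H(u,v)$ be the Hermitian matrix with zero diagonal and entries $H_{jk}=u_{jk}+iv_{jk}$ for $j<k$. Let $X$ be a real diagonal matrix with distinct entries and trace zero, and let $Y=\delta H_0H(u,v)$ with $\delta>0$. Both are self-adjoint on $\C^{n,1}$ and have trace zero. Take $X$ and $\delta$ so small that all eigenvalues of $X$ and $Y$ have modulus less than $\pi$, for all $(u,v)$. Define
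$$\rho(u,v)=(e^{iX},e^{iY})\in\SU(n,1)^2.$$
Then $\iota\rho(u,v)=\rho(u,-v)$.

\begin{lem}\label{family}
The pair $\rho(u,v)$ is irreducible. It is $\R$-decomposable if and only if $v=0$.
\end{lem}
\begin{proof}
The matrices $iX$ and $iY$ are the principal logarithms of the two generators. So $(X,Y)$ has the same invariant subspaces as $\rho(u,v)$, and an antiunitary involution reverses $\rho(u,v)$ if and only if it commutes with $X$ and $Y$.

A subspace invariant under $X$ is spanned by basis vectors $e_j$. For each $k\geqslant2$ there is $j<k$ with $H_{jk}\neq0$, so the graph of nonzero entries of $Y$ is connected. This proves irreducibility.

If $v=0$, then $\sigma_0$ commutes with $X$ and $Y$. Conversely, suppose that $\sigma$ does. It preserves each eigenline of $X$, so it fixes $\theta_je_j$ for some unit scalars $\theta_j$. Rescaling $\sigma$, we may take $\theta_1=1$. The numbers $\la Y\theta_ke_k,\theta_je_j\ra=\delta\,\theta_k\overline{\theta_j}H_{jk}$ are real. Assume by induction that $\theta_j=\pm1$ for $j<k$, and write $\theta_k=a+ib$. Then $\theta_k(u_k+iv_k)$ is a real vector, so $bu_k+av_k=0$. As $u_k$ is a unit vector orthogonal to $v_k$, we obtain $b=0$, $\theta_k=\pm1$ and $v_k=0$.
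\end{proof}

The group $G=\{\varepsilon\in\{\pm1\}^N:\varepsilon_1=1\}$ acts freely on $\Sigma$ by $u_{jk}\mapsto\varepsilon_j\varepsilon_ku_{jk}$. The induced action on $T\Sigma$ conjugates $\rho(u,v)$ by ${\rm diag}(\varepsilon)$. Let $M=\Sigma/G$, let $L_j$ be the real line bundle on $M$ associated with the character $\varepsilon_j$, and let $x_j=w_1(L_j)$. Cohomology is taken with coefficients in $\F_2$.

The manifold $M$ is the top of a tower $M_N\to\dots\to M_1=\{{\rm pt}\}$ in which $M_k$ is the projectivization of $L_1\oplus\dots\oplus L_{k-1}$ over $M_{k-1}$, with tautological bundle $L_k$. Such towers are known as generalized real Bott manifolds; see \cite{DU}, and \cite{D} for other computations of their dual Stiefel--Whitney classes. By the projective bundle theorem \cite{Hu}, $H^*(M)$ is generated by the $x_k$, with relations $x_1=0$ and $\prod_{j<k}(x_k+x_j)=0$ for $k\geqslant2$. In particular $x_2=0$. Writing $y_a=x_{a+2}$, we get
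\begin{equation}\label{ring}
H^*(M)=\F_2[y_1,\dots,y_r]/(\pi_1,\dots,\pi_r),\qquad\pi_b=y_b^2\prod_{a<b}(y_a+y_b).
\end{equation}
The normal bundle of $\Sigma$ in $\prod_k\R^{k-1}$ is equivariantly trivialized by the vectors $u_k$. So $TM$ is stably isomorphic to $\bigoplus_{j<k}L_j\otimes L_k$, and its total Stiefel--Whitney class is
\begin{equation}\label{sw}
w=\prod_a(1+y_a)^2\prod_{a<b}(1+y_a+y_b).
\end{equation}
Let $\overline w_s$ be the part of degree $s$ of $w^{-1}$.

\begin{lem}\label{dual}
The class $y_1\cdots y_r\,\overline w_{g-r}$ is nonzero in $H^g(M)$.
\end{lem}
\begin{proof}
We compute in the field of iterated Laurent series $\F_2((y_r))\cdots((y_1))$. It contains the formal power series, and in it $(y_a+y_b)^{-1}=\sum_{s\geqslant0}y_a^sy_b^{-s-1}$ for $a<b$. Let $\Res$ denote the coefficient of $(y_1\cdots y_r)^{-1}$, and put
$$I(f)=\Res\frac f{\pi_1\cdots\pi_r}.$$
The denominator is homogeneous of degree $g+r$. So for a power series $f$, the value $I(f)$ depends only on the part of $f$ of degree $g$.

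We claim that $I(f\pi_c)=0$ for every polynomial $f$ and every $c$. Each $1/\pi_b$ is a series in $y_b^{-1}$ whose coefficients are polynomials in $y_1,\dots,y_{b-1}$. In $f/\prod_{b\neq c}\pi_b$, extract successively the coefficients of $y_r^{-1},\dots,y_{c+1}^{-1}$. The result is a polynomial divided by $\pi_1\cdots\pi_{c-1}$. It contains no negative power of $y_c$, which proves the claim. By \eqref{ring}, $I$ is well defined on $H^g(M)$, and it is enough to show that $I(y_1\cdots y_r/w)=1$.

Put $q_a=y_a+y_a^2$ and $\Delta(t)=\prod_{a<b}(t_a+t_b)$, and let $Q=q_1\cdots q_r\,\Delta(q)$. Since $q_a+q_b=(y_a+y_b)(1+y_a+y_b)$, formulas \eqref{ring} and \eqref{sw} give $w\,\pi_1\cdots\pi_r=(q_1\cdots q_r)^2\Delta(q)$. Therefore
$$I(y_1\cdots y_r/w)=\Res\frac{y_1\cdots y_r\,\Delta(q)}{Q^2}.$$
We use the Cartier operator
$$\mathcal C\Big(\sum_\alpha c_\alpha y^\alpha\Big)=\sum_\alpha c_{2\alpha+(1,\dots,1)}\,y^\alpha.$$
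It preserves $\Res$ and satisfies $\mathcal C(f_1f_2^2)=\mathcal C(f_1)f_2$. On a product of functions of separate variables it acts on each factor. In one variable, with $q=y+y^2$, we have
$$\mathcal C(yq^{2s})=q^s,\qquad\mathcal C(yq^{2s+1})=q^s\,\mathcal C(y^2+y^3)=q^sy.$$
Thus $\mathcal C(yq^e)$ is a monic polynomial of degree $e$, for every $e\geqslant0$. By the Vandermonde formula, $y_1\cdots y_r\Delta(q)=\det(y_aq_a^e)$, where $1\leqslant a\leqslant r$ and $0\leqslant e<r$. Its image under $\mathcal C$ is therefore $\det(y_a^e)=\Delta(y)$. We conclude that
$$I(y_1\cdots y_r/w)=\Res\frac{\Delta(y)}Q=\Res\frac1{y_1\cdots y_r\prod_a(1+y_a)\prod_{a<b}(1+y_a+y_b)}=1.\qedhere$$
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{fixedlist}]
Suppose that the odd invariants $f_1,\dots,f_m$ detect $\R$-decomposability. Composing them with $\rho$ gives a map from the unit tangent bundle of $M$ to $\R^m$. This map changes sign when $v$ does, and by Lemma \ref{family} it never vanishes. It induces a map from the projectivized tangent bundle $P(TM)$ to $\R P^{m-1}$, under which the tautological line bundles correspond. If $t\in H^1(P(TM))$ is the tautological class, it follows that $t^m=0$.

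On the other hand, $H^*(P(TM))$ is a free $H^*(M)$-module with basis $1,t,\dots,t^{g-1}$, and $\sum_jw_jt^{g-j}=0$. By induction on $s$, the coefficient of $t^{g-1}$ in $t^{g-1+s}$ is $\overline w_s$. Lemma \ref{dual} now shows that $t^{2g-r-1}\neq0$. Hence
$$m\geqslant2g-r=(n-1)^2.\qedhere$$
\end{proof}

\medskip
\noindent{\bf Question:} What is the exact value of $m(n)$ for $n\geqslant3$?

\begin{thebibliography}{HMW}

\bibitem[AA]{AA} F.~del Aguila, J.A.~Aguilar-Saavedra; {\sl Invariant formulation of CP violation for four quark families}. Phys. Lett. B {\bf 386} (1996), 241--246.

\bibitem[BM]{BM} A.~Basmajian, B.~Maskit; {\sl Space form isometries as commutators and products of involutions}. Trans. Amer. Math. Soc. {\bf 364} (2012), 5015--5033.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy; Real Algebraic Geometry. Springer, 1998.

\bibitem[D]{D} D.M.~Davis; {\sl Spin manifolds with nonzero dual Stiefel--Whitney classes of large grading}. Preprint, {\tt arXiv:2608.11527}.

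\bibitem[DU]{DU} R.~Dsouza, V.~Uma; {\sl Results on the topology of generalized real Bott manifolds}. {\tt arXiv:1710.06093}.

\bibitem[FW]{FW} E.~Falbel, R.A.~Wentworth; {\sl Eigenvalues of products of unitary matrices and Lagrangian involutions}. Topology {\bf 45} (2006), 65--99.

\bibitem[FZ]{FZ} E.~Falbel, V.~Zocca; {\sl A Poincar\'e's polyhedron theorem for complex hyperbolic geometry}. J. Reine Angew. Math. {\bf 516} (1999), 133--158.

\bibitem[GT]{GT} S.R.~Garcia, J.E.~Tener; {\sl Unitary equivalence of a matrix to its transpose}. J. Operator Theory {\bf 68} (2012), 179--203.

\bibitem[G]{G} W.M.~Goldman; Complex Hyperbolic Geometry. Oxford University Press, 1999.

\bibitem[GK]{GK} K.~Gongopadhyay, S.B.~Kalane; {\sl Strongly doubly reversible pairs in quaternionic unitary group of signature $(n,1)$}. Preprint, {\tt arXiv:2510.14735}.

\bibitem[HH]{HH} A.~Haefliger, M.W.~Hirsch; {\sl Immersions in the stable range}. Ann. of Math. {\bf 75} (1962), 231--241.

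\bibitem[HMW]{HMW} T.~Heinosaari, L.~Mazzarella, M.M.~Wolf; {\sl Quantum tomography under prior information}. Comm. Math. Phys. {\bf 318} (2013), 355--374.

\bibitem[Hu]{Hu} D.~Husemoller; Fibre Bundles, third edition. Springer, 1994.

\bibitem[Im]{Im} {\sl Detecting set imaginarity via Bargmann invariants: the exact minimal orders for arbitrary mixed-state sets}. Preprint, {\tt arXiv:2612.46435}.

\bibitem[J]{J} C.~Jarlskog; {\sl Commutator of the quark mass matrices in the standard electroweak model and a measure of maximal CP nonconservation}. Phys. Rev. Lett. {\bf 55} (1985), 1039--1042.

\bibitem[L]{L} S.~Lawton; {\sl Generators, relations and symmetries in pairs of $3\times3$ unimodular matrices}. J. Algebra {\bf 313} (2007), 782--801.

\bibitem[PW]{PW} J.~Paupert, P.~Will; {\sl Real reflections, commutators, and cross-ratios in complex hyperbolic space}. Groups Geom. Dyn. {\bf 11} (2017), 311--352; {\tt arXiv:1312.3173}.

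\bibitem[S]{S} F.~Schaffhauser; {\sl Decomposable representations and Lagrangian submanifolds of moduli spaces associated to surface groups}. Math. Ann. {\bf 342} (2008), 405--447.

\bibitem[W]{W} P.~Will; {\sl Traces, cross-ratios and 2-generator subgroups of ${\rm SU}(2,1)$}. Canad. J. Math. {\bf 61} (2009), 1407--1436.

\end{thebibliography}
\end{document}
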